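\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Largest Possible Gain of Non-orthogonal Access\\ in Load-Coupled Multi-cell Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gain of non-orthogonal multiple access (NOMA) in a multi-cell network is usually assessed by optimizing and simulating a particular scenario. We determine the largest gain possible under load coupling, over all topologies, channels, demands, numbers of users, and coding schemes within the cells. Suppose that every cell has $M$ antennas and spectral efficiency at most $R$. We prove that the largest factor by which non-orthogonal access can multiply the traffic carried by orthogonal access is
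$(1+o(1))\bigl(\sqrt{\ln R}+\sqrt{\ln\min\{M,R\}}\bigr)^2$
as $R\to\infty$, uniformly in $M$. The factor thus ranges from $\ln R$ for one antenna to $4\ln R$ for many. The upper bound comes from zero-forcing with determinantal user selection, and the lower bound holds against all linear beamforming. For one antenna we obtain the factor exactly for every $R$. We also prove that superposing at most $L$ users per resource block, with adaptive power, loses a factor of at most $1+R/(6L^2-6L+2)$, where the leading constant is sharp.
\end{abstract}

\begin{IEEEkeywords}
NOMA, multi-cell, load coupling, broadcast channel, zero-forcing
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{N}{on-orthogonal} multiple access (NOMA) lets several users share a resource block (RB), at the cost of successive interference cancellation (SIC). Whether this cost is justified depends on how much more traffic NOMA carries than orthogonal multiple access (OMA). In \cite{you}, You \emph{et al.} studied this question for networks of arbitrary topology, using the load-coupling model \cite{siomina}. They optimized pairing, power split, and resource allocation through a fixed point of a standard interference function \cite{yates}, and reported 33\% more traffic than OMA in a simulated 19-cell network. Reference \cite{note} removes the restrictions on decoding order and group size. These methods evaluate a given network. They do not say how large the gain can be in others, or how much is lost by using small groups.

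Within one cell, superposition coding outperforms time and frequency division \cite{bergmanscover}, and its gain for two users is examined in \cite{xu,erez}. With several antennas, users can also be separated in space, and the value of NOMA is disputed \cite{clerckx}. Reference \cite{jindal} bounds the sum-rate gain of dirty paper coding over time division by the smaller of the numbers of antennas and users. Zero-forcing is asymptotically sum-rate optimal for many users with independent Rayleigh fading \cite{yoo}, and its loss at high signal-to-noise ratio is computed in \cite{lee}. Sum-rate comparisons, however, allow weak users to be left unserved, whereas in \cite{you} every user has a demand. We are not aware of an earlier determination of the largest gain for \emph{arbitrary demands and arbitrarily many users}.

\section{Main Results}

We measure the gain as the factor by which every demand may have to be reduced when a network gives up non-orthogonal access. The gain is bounded in terms of the spectral efficiency $R$ of the cells alone, whatever the numbers of cells, users, and antennas.

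Our main result concerns cells with $M$ antennas (Theorems~\ref{thm:upper} and~\ref{thm:lower}). For $R\ge1$, no intra-cell scheme, whether power-domain NOMA, rate splitting, or dirty paper coding, gains more than
\[
3+\Bigl(\sqrt{\ln R}+\sqrt{3+\ln\min\{M,R\}}\Bigr)^2
\]
over orthogonal access. This bound is \emph{asymptotically attained for every $M$}, including its leading constant.

For one antenna, which is the setting of \cite{you}, we obtain the gain \emph{exactly}, both for OMA with fixed RB power and for OMA with power adaptation (Theorem~\ref{thm:exact}). At $R=2$ nat/s/Hz, the two limits are about 44\% and 26\%. We also show that the loss from limiting groups to $L$ users is asymptotically $R/(6L^2)$ (Theorem~\ref{thm:groups}).

These are first proved for one cell. We then show that the replacement scheme can be chosen to cause no more interference, in any spatial direction, than the scheme it replaces. The same factors are therefore the best possible for networks of \emph{arbitrary topology} (Theorem~\ref{thm:network}). Throughout, channels are known and inter-cell interference is treated as noise, as in \cite{you}. Joint transmission and decoding of other cells' signals are outside the model.

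\section{Cell Load Modeling}

\subsection{Inter-cell Interference}

Every cell has $M$ antennas, and every user equipment (UE) has one. The channel from cell $k$ to UE $j$ is $h_{kj}\in\CC^M$. The load $\rho_k\le\bar\rho$ is the proportion of RBs that cell $k$ occupies, and $Q_k$ is its transmit covariance averaged over these RBs. The interference from cell $k$ to UE $j$ is
\begin{equation}\label{eq:interference}
I_{kj}=\rho_k\,h_{kj}^*Q_kh_{kj}.
\end{equation}
For $M=1$ this is the model of \cite{you}. A UE $j$ of cell $i$ with demand $d_j$ has normalized channel and required rate
\[
h_j=h_{ij}\Big/\sqrt{\sigma^2+\textstyle\sum_{k\ne i}I_{kj}},\qquad r_j=d_j/\rho_i,
\]
where $\sigma^2$ is the noise power. The sum of $r_j$ over a cell is its \emph{spectral efficiency}. Rates are in nats, and UEs without demand are omitted.

\subsection{Resource Sharing within a Cell}

Consider a cell with channels $h_1,\dots,h_K$, unit noise, and average power at most $P$. \emph{Unrestricted access} may use any code, so it delivers the capacity region of the Gaussian broadcast channel. By \cite{vjg,wss}, a vector $r\ge0$ lies in this region if and only if there are $P_j\ge0$ with $\sum_jP_j\le P$ such that, for $a_j=\sqrt{P_j}\,h_j$,
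\begin{equation}\label{eq:mac}
\sum_{j\in S}r_j\le f(S):=\ln\det\Bigl(I+\sum_{j\in S}a_ja_j^*\Bigr)\quad\text{for all }S\subseteq[K].
\end{equation}
Here $[K]=\{1,\dots,K\}$. The function $f$ is submodular.

An \emph{allocation} divides the occupied RBs into finitely many portions and fixes a transmission on each. We write averages over RBs as expectations. By Carath\'eodory's theorem, allowing a continuum of portions adds nothing.

In a \emph{linear} allocation, UE $j$ has a beam $u_j$ on each RB. The RB power is $\sum_j\|u_j\|^2$, and the rate of $j$ is $\ln(1+\gamma_j)$, where
\[
\gamma_j=\frac{|h_j^*u_j|^2}{1+\sum_{k\ne j}|h_j^*u_k|^2}.
\]
The allocation is \emph{orthogonal} if $h_j^*u_k=0$ whenever distinct UEs $j,k$ are served on the same RB. This is zero-forcing with time sharing. For $M=1$ it is ordinary OMA.

\subsection{Single-antenna NOMA}

For $M=1$, put $w_j=1/|h_j|^2$. Superposition stacks the UEs in the power domain, and a UE occupying the interval $[a,b]$ obtains rate $\int_a^bdz/(z+w_j)$. Number the UEs from the top of the stack. Put $s_k=r_1+\dots+r_k$, and let $w(s)=w_k$ on $(s_{k-1},s_k]$. Solving for the interval endpoints gives the total power
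\begin{equation}\label{eq:power}
\int_0^{s_K}w(s)e^s\,ds=\sum_{k=1}^K\omega_k(e^{s_k}-1),\qquad\omega_k=w_k-w_{k+1},\quad w_{K+1}=0.
\end{equation}
By rearrangement, this is smallest for the SIC order $w_1\ge\dots\ge w_K$, which we use from now on. Then $\omega_k\ge0$, and $r$ is in the capacity region if and only if \eqref{eq:power} is at most $P$ \cite{bergmans}.

In \emph{$L$-NOMA}, at most $L$ UEs are superposed on any RB, so $1$-NOMA is OMA. A UE may belong to several groups, which is allowed in \cite{note} but not in the optimization of \cite{you}. Power is \emph{fixed} if the limit $P$ applies to every RB, and \emph{adaptive} if it applies to the average.

\section{Problem Formulation}

\begin{definition}
The gain $G_M(R)$ is the infimum of the numbers $G\ge1$ with the following property. For all $K$, all channels in $\CC^M$, all $P$, and every $r$ in the capacity region with $\sum_jr_j\le R$, some orthogonal allocation with average power at most $P$ delivers $r/G$.

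For $M=1$, the gains $\Gamma_L(R)$ and $\hat\Gamma_L(R)$ are defined in the same way, using $L$-NOMA with fixed and adaptive power, respectively.
\end{definition}

Thus $G_1=\hat\Gamma_1$ and $\hat\Gamma_L\le\Gamma_L$. Also, $G_M$ is nondecreasing in $M$, since channels can be padded with zeros. We determine these quantities in Sections~\ref{sec:single} and~\ref{sec:multi}, and return to the network in Section~\ref{sec:network}.

\section{Gain within a Single-antenna Cell}\label{sec:single}

In this section we scale the $w_j$ so that $P=1$. The upper bounds below increase with $R$, so it suffices to prove them for $s_K=R$.

\subsection{Exact Gain over OMA}

Define
\[
\chi(s)=\sup_{c>0}\Bigl(\frac1c-\frac{e^s}{e^c-1}\Bigr),\qquad\psi(c)=\frac{e^c-1}{c}.
\]
For $G>1$ and $s\ge0$, let $c_G(s)>0$ solve $\psi(c)=Ge^s$.

\begin{theorem}\label{thm:exact}
For every $R>0$,
\[
\Gamma_1(R)=1+\int_0^R\chi(s)\,ds\le1+\ln(1+R/2),
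\]
and $\hat\Gamma_1(R)$ is the unique $G>1$ satisfying
\begin{equation}\label{eq:adaptive}
\int_0^R\frac{ds}{c_G(s)}=G.
\end{equation}
Both gains are $(1+o(1))\ln R$ as $R\to\infty$.
\end{theorem}

\begin{proof}
(Fixed power) Taking $c=\ln(1+1/w)$ in the definition of $\chi$ gives
\begin{equation}\label{eq:tangent}
\frac1{\ln(1+1/w)}\le e^sw+\chi(s).
\end{equation}
To deliver $r$, OMA needs the resource $\int_0^Rds/\ln(1+1/w(s))$. By \eqref{eq:power} and \eqref{eq:tangent}, this is at most $1+\int_0^R\chi$.

For tightness, differentiation shows that the supremum defining $\chi(s)$, $s>0$, is attained where
\begin{equation}\label{eq:param}
e^s=\Bigl(\frac{\sinh(c/2)}{c/2}\Bigr)^2.
\end{equation}
With this $c$, the function $u(s)=1/(e^c-1)$ is decreasing and gives equality in \eqref{eq:tangent}. Changing variables,
\[
\int_0^\infty u(s)e^s\,ds=\int_0^\infty\Bigl(\frac{1+e^{-c}}{c^2}-\frac{2(1-e^{-c})}{c^3}\Bigr)dc
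=\Bigl[\frac{1-e^{-c}}{c^2}-\frac1c\Bigr]_0^\infty=\frac12.
\]
Take $K$ UEs of rate $R/K$, with $w_k=u(s_k)$ for $k\ge2$. Choose $w_1$ so that \eqref{eq:power} equals $1$. The last display ensures $w_1\ge u(s_1)\ge w_2$. Since $1/\ln(1+1/w_1)\ge w_1$, OMA needs resource at least $e^{-R/K}+(R/K)\sum_{k\ge2}\chi(s_k)$. This tends to $1+\int_0^R\chi$.

The logarithmic bound follows from $\chi(s)\le1/b$, where $b=2+s$. To verify this, only $c<b$ needs attention. Put $t=b-c$. The inequality $e^{-x}\ge(2-x)/(2+x)$, $x\ge0$, gives $\psi(c)\le2e^c/(2+c)$. It therefore suffices that $2te^{2-t}\le(2+c)b$. For $t\ge2$ this follows from $t\le b$. For $t<2$ the right side is at least $2(4-t)$, and we apply the same inequality with $x=2-t$.

(Adaptive power) The left side of \eqref{eq:adaptive} decreases continuously in $G$ and diverges as $G\downarrow1$. Hence there is a unique solution $G$. Serve the demand $ds/G$ at position $s$ with efficiency $c=c_G(s)$. It takes resource $ds/(Gc)$ and energy $w(s)\psi(c)\,ds/G=w(s)e^sds$. Both totals are at most $1$, so $\hat\Gamma_1\le G$.

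Conversely, let $w(s)=\tau/((c-1)e^c+1)$ with $c=c_G(s)$, where $\tau$ makes $\int_0^Rwe^s\,ds=1$. This profile is continuous and decreasing. Put $m(w)=\min_{c>0}(w\psi(c)+\tau/c)$. Differentiation shows that $c_G(s)$ attains $m(w(s))$, so $\int_0^Rm(w(s))\,ds=G(1+\tau)$. Approximate $w$ uniformly from below by decreasing step functions $\tilde w$. Each is a feasible instance with finitely many UEs. If OMA delivers $r/G'$ in it, then
\[
1+\tau\ge\text{energy}+\tau\cdot\text{resource}\ge\frac1{G'}\int_0^Rm(\tilde w(s))\,ds.
\]
Passing to the limit gives $\hat\Gamma_1\ge G$.

Finally, $G\le1+\ln(1+R/2)$ implies $c_G(s)=(1+o(1))s$ uniformly on $[\ln R,R]$. Then \eqref{eq:adaptive} gives $G\ge(1-o(1))\ln R$.
\end{proof}

\subsection{Effect of Group Size}

We next round the cumulative rates to a randomly shifted grid. The idea is that of dithered quantization with a compander \cite{gray}.

\begin{theorem}\label{thm:groups}
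For all $R>0$ and integers $L,N\ge1$,
\[
1+\frac{Re^{-R/N}}{6(L+N)^2}\le\hat\Gamma_L(R)\le1+\frac{R}{6L^2-6L+2},\qquad\Gamma_{L+1}(R)\le\hat\Gamma_L(R).
\]
Consequently, $\Gamma_L(R)-1$ and $\hat\Gamma_L(R)-1$ are both $(1+o(1))R/(6L^2)$ when $L\to\infty$ and $R/L\to0$.
\end{theorem}

\begin{proof}
Let $X_k$ be the total rate of UEs $1,\dots,k$ on a random RB. By \eqref{eq:power}, the average power is $\sum_k\omega_k(\E e^{X_k}-1)$.

(Upper bound) Let $G$ be the claimed bound and $\eta=6(1-1/G)$. Take $U$ uniform on $(0,1]$. Let $V_t$ be the largest point of $U+\mathbb Z$ not exceeding $t$, which is uniform on $(t-1,t]$. Put $X(t)=\eta(V_t^+)^2$. On $[0,L]$ this process is nondecreasing and has at most $L$ jumps. Its mean increases continuously from $0$ to $\eta(L^2-L+1/3)=R/G$.

Choose $t_k$ with $\E X(t_k)=s_k/G$ and set $X_k=X(t_k)$. This delivers $r/G$ with at most $L$ UEs per RB. The power limit follows once we show
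\begin{equation}\label{eq:mgf}
\E e^{X(t)}\le e^{G\,\E X(t)}.
\end{equation}
For $t\ge1$, put $m=t-1/2$ and let $Z$ be an independent standard normal variable. Using $\sinh(x)/x\le e^{x^2/6}$,
\[
\E e^{\eta V_t^2}=\E e^{\sqrt{2\eta}\,ZV_t}\le\E e^{\sqrt{2\eta}\,mZ+\eta Z^2/12}=\sqrt G\,e^{G\eta m^2}.
\]
Since $\ln\sqrt G\le(G-1)/2=G\eta/12$ and $\E X(t)=\eta(m^2+1/12)$, we obtain \eqref{eq:mgf}.

For $t\le1$, both sides of \eqref{eq:mgf} start from $1$ at $t=0$. With $y=\eta t^2$, their derivatives are $e^y-1$ and $Gye^{Gyt/3}$. The first is at most the second, because
\[
\ln\psi(y)\le\frac y2+\frac{y^2}{24}\le\eta\Bigl(\frac16+\frac{t^3}3\Bigr)+\frac{\eta^2t^3}{18}\le\ln G+\frac{Gyt}3.
\]

(Lower bound) Let $A=R/(K(K+1))$, $s_k=Ak(k+1)$, and $\pi_k=1/(k(k+1))$. Choose $\omega_k$ proportional to $\pi_ke^{-s_k}$, with \eqref{eq:power} equal to $1$. An allocation delivering $r/G$ has $\E X_k\ge s_k/G$ and $\sum_k\pi_k(\E e^{X_k-s_k}-1)\le0$. With $\phi(y)=e^y-1-y$, it follows that
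\begin{equation}\label{eq:distortion}
\E\sum_k\pi_k\phi(X_k-s_k)\le(1-1/G)AK.
\end{equation}
On each RB, $[K]$ splits into at most $L+N$ runs on which $X_k$ is constant and $s_k$ varies by at most $R/N$. The constant minimizing a run's contribution lies within the range of its $s_k$. For $|y|\le R/N$ we have $\phi(y)\ge e^{-R/N}y^2/2$.

On a run $a\le k<b$ of length $\ell=b-a$, the sums of $\pi_k$, $\pi_ks_k$, and $\pi_ks_k^2$ are $\ell/(ab)$, $A\ell$, and $A^2(b^3-a^3-\ell)/3$. Therefore $\min_x\sum\pi_k(x-s_k)^2=A^2(\ell^3-\ell)/3$. By convexity of $\ell^3$, the left side of \eqref{eq:distortion} is at least
\[
\frac{A^2e^{-R/N}}6\Bigl(\frac{K^3}{(L+N)^2}-K\Bigr).
\]
Letting $K\to\infty$ and using $G-1\ge1-1/G$ proves the bound.

(Fixed power) Take an adaptive allocation and cut every stack at height $1$. A unit of energy removed from UE $j$ carried rate at most $1/(1+w_j)$. As the average power is at most $1$, the removed energy fits into the unused room below height $1$ on other RBs. Subdivide the portions and return to every UE its energy there, adding at most one UE per RB. Each unit now carries rate at least $1/(1+w_j)$. Restoring the SIC order does not increase the power. Hence $\Gamma_{L+1}\le\hat\Gamma_L$.

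The asymptotic statement follows with $N=\lceil\sqrt{RL}\rceil$.
\end{proof}

\section{Gain within a Multi-antenna Cell}\label{sec:multi}

With several antennas, UEs are no longer ordered by strength. The scheduler must find sets of UEs with well-separated channels, and still serve every UE in proportion to its demand.

\subsection{Determinantal User Selection}

Fix nonzero vectors $a_1,\dots,a_K$. For $j\in S$, let $\delta_j(S)$ be the squared distance from $a_j$ to the span of $\{a_k:k\in S\setminus\{j\}\}$. A \emph{schedule} is a random set $S$ together with random factors $b_j\ge0$, such that $b_j=0$ outside $S$ and $\E b_j\le1$. It gives UE $j$ the rate $\E\ln(1+b_j\delta_j(S))$, where the logarithm is zero for $j\notin S$.

If $a_j=\sqrt{P_j}\,h_j$, a schedule defines an orthogonal allocation with these rates. Indeed, send to $j\in S$ with power $b_jP_j$, along the component of $h_j$ orthogonal to the other channels of $S$. The average power is at most $\sum_jP_j$.

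For weights $\mu\ge0$, let $V(\mu)$ be the supremum of the weighted sum rate over all schedules. In the next two lemmas, $\mu>0$ and $\nu>1$ are fixed. For $\lambda\ge0$, put
\[
q_j=\mu_j^{-\nu},\qquad\Sigma(\lambda)=I+\sum_je^{-\lambda q_j}a_ja_j^*,\qquad
x_j(\lambda)=e^{-\lambda q_j}a_j^*\Sigma(\lambda)^{-1}a_j,\qquad W(\lambda)=\sum_j\mu_jq_jx_j(\lambda).
\]
One may view $\lambda q_j$ as the rate that UE $j$ must earn to be worth selecting. We select UEs by a determinantal point process \cite{kulesza}, a tool used for wireless link selection in \cite{saha}. The inverse-moment calculation below is of the kind used for volume sampling \cite{avron}.

\begin{lemma}\label{lem:dpp}
For every $\lambda>0$, $\lambda W(\lambda)\le V(\mu)$.
\end{lemma}

\begin{proof}
Let $A_S$ have columns $a_j$, $j\in S$. By the Cauchy--Binet formula,
\[
\Pr(S)=e^{-\lambda\sum_{j\in S}q_j}\det(A_S^*A_S)/\det\Sigma(\lambda)
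\]
is a probability distribution. Differentiating $\ln\det\Sigma$ with respect to the exponent of $j$ gives $\Pr(j\in S)=x_j$.

If $j\in S$ and $\Pr(S)>0$, then $\Pr(S)=e^{-\lambda q_j}\delta_j(S)\Pr(S\setminus\{j\})$. Set $b_j=1/x_j$ for $j\in S$. Then $\E b_j=1$, and
\[
\E\Bigl[\frac1{b_j\delta_j(S)}\,\Big|\,j\in S\Bigr]=\sum_{S\ni j,\ \Pr(S)>0}\frac{\Pr(S)}{\delta_j(S)}\le e^{-\lambda q_j}.
\]
The function $z\mapsto\ln(1+1/z)$ is convex and decreasing. By Jensen's inequality, UE $j$ obtains rate at least $x_j\ln(1+e^{\lambda q_j})\ge\lambda q_jx_j$.
\end{proof}

The next lemma compares these schedules with the capacity region. Its proof uses two monotonicity properties, analogous to substitutability and the law of aggregate demand in matching markets \cite{hatfield}.

\begin{lemma}\label{lem:area}
If $r$ satisfies \eqref{eq:mac}, then $\int_0^\infty W(\lambda)\,d\lambda\ge(1-1/\nu)\sum_j\mu_jr_j$.
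\end{lemma}

\begin{proof}
Order the UEs by decreasing weight. A superscript $k$ refers to the system containing only UEs $1,\dots,k$. Adding UE $k$ increases $\Sigma$ in the positive semidefinite order. Hence $\Delta_j=x_j^{k-1}-x_j^k\ge0$ for $1\le j<k$. The total $\sum_jx_j=M-\tr\Sigma^{-1}$ increases, so also $\Delta_0=x_k^k-\sum_{1\le j<k}\Delta_j\ge0$.

Put $q_0=0$. The function $\varphi(q)=q^{1-1/\nu}$ is concave, with $\varphi(q_j)=\mu_jq_j$ and $\varphi'(q_k)=(1-1/\nu)\mu_k$. Therefore
\begin{align*}
W^k-W^{k-1}&=\sum_{j=0}^{k-1}\Delta_j\bigl(\varphi(q_k)-\varphi(q_j)\bigr)
\ge\varphi'(q_k)\sum_{j=0}^{k-1}\Delta_j(q_k-q_j)\\
&=(1-1/\nu)\mu_k\Bigl(\sum_{j\le k}q_jx_j^k-\sum_{j<k}q_jx_j^{k-1}\Bigr).
\end{align*}
Now $\sum_{j\le k}q_jx_j^k=-\frac d{d\lambda}\ln\det\Sigma^k$, whose integral over $[0,\infty)$ is $f([k])$. Integrating and summing over $k$ gives
\[
\int_0^\infty W\ge(1-1/\nu)\sum_k\mu_k\bigl(f([k])-f([k-1])\bigr).
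\]
Summation by parts and \eqref{eq:mac} show that the last sum is at least $\sum_k\mu_kr_k$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $M\ge1$ and $R\ge1$,
\[
G_M(R)\le3+\Bigl(\sqrt{\ln R}+\sqrt{3+\ln\min\{M,R\}}\Bigr)^2.
\]
\end{theorem}

\begin{proof}
Let $r$ satisfy \eqref{eq:mac} with $\sum_jr_j\le R$. The nonnegative vectors dominated by rates of schedules form a bounded convex set. By separation, it suffices to bound $\sum_j\mu_jr_j$ by the stated expression whenever $\mu\ge0$ and $V(\mu)=1$.

(Extreme weights) For $\tau>0$, put $E_\tau=\sum_{\mu_j\ge\tau}\|a_j\|^2$. If this sum is nonempty, serve each UE in it alone, with probability $\|a_j\|^2/E_\tau$ and factor $b_j=E_\tau/\|a_j\|^2$. This schedule shows that
\begin{equation}\label{eq:tdma}
\sum_{\mu_j\ge\tau}\mu_j\|a_j\|^2\le\frac{E_\tau}{\ln(1+E_\tau)},\qquad\text{and hence}\qquad E_\tau\le e^{1/\tau}-1.
\end{equation}
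Since $r_j\le\|a_j\|^2$, the UEs with $\mu_j\ge1$ contribute at most $e-1$ to $\sum_j\mu_jr_j$. Those with $\mu_j<1/R$ contribute at most $1$. Discard both kinds.

(Normalization) Shrink the remaining vectors $a_j$ one at a time, each as far as \eqref{eq:mac} permits. Afterwards every UE belongs to a set for which \eqref{eq:mac} is tight. By submodularity, a union of tight sets is tight. Thus $\ln\det\Sigma(0)\le R$ for the remaining system. The bounds $V(\mu)\le1$ and $E_\tau\le e^{1/\tau}-1$ continue to hold.

(Integration) Put $M_0=\min\{M,R\}$. We have $\sum_jx_j=\tr(I-\Sigma^{-1})\le\min\{M,\ln\det\Sigma\}\le M_0$, and $\mu_jq_j\le R^{\nu-1}$. Together with Lemma~\ref{lem:dpp}, this gives $W(\lambda)\le\min\{R^{\nu-1}M_0,1/\lambda\}$. Hence
\[
\int_0^2W\le1+\ln(2R^{\nu-1}M_0).
\]
For the tail, use $x_j\le e^{-\lambda q_j}\|a_j\|^2$, $\mu_j\le1$, $q_j\ge1/\mu_j$, and \eqref{eq:tdma}:
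\[
\int_2^\infty W\le\sum_j\|a_j\|^2e^{-2/\mu_j}=\int_0^\infty2e^{-2t}E_{1/t}\,dt\le\int_0^\infty2e^{-2t}(e^t-1)\,dt=1.
\]
Applying Lemma~\ref{lem:area} and adding back the discarded UEs,
\[
\sum_j\mu_jr_j\le e+\nu\ln R+\frac\nu{\nu-1}(3+\ln M_0).
\]
The infimum over $\nu>1$ gives the theorem.
\end{proof}

\subsection{Channels with the Largest Gain}

We now show that the form of Theorem~\ref{thm:upper}, including the cross term, is correct.

\begin{theorem}\label{thm:lower}
As $R\to\infty$, uniformly in $M\ge1$,
\[
G_M(R)=(1+o(1))\Bigl(\sqrt{\ln R}+\sqrt{\ln\min\{M,R\}}\Bigr)^2.
\]
The same holds if all linear allocations are admitted in the definition of $G_M$.
\end{theorem}

The proof needs a construction and three lemmas. Fix $\beta\in(0,1]$, $\eta\in(0,1)$, and $B>1$. Let the integer $C$ tend to infinity. Constants in $O(\cdot)$ may depend on $\beta,\eta,B$. Put $A=C^5$ and, for $c=1,\dots,C$,
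\[
n_c=\frac B\eta e^{\beta\eta c},\qquad
\kappa_c(x)=\begin{cases}1/\max\{x,n_c/B\},&x\le n_c,\\0,&x>n_c,\end{cases}\qquad
\alpha_c(m)=A\eta\sum_{\ell=1}^ce^{\eta\ell}\kappa_\ell(m).
\]
Set $\alpha_0=0$. Each $\kappa_c$ is nonincreasing, so $\alpha_{c'}-\alpha_c$ is nonincreasing for $c'\ge c$.

There are $M'=\lfloor n_C\rfloor$ antennas and $C$ classes of UEs. Class $c$ contains $\lfloor n_c\rfloor$ UEs. A UE $j$ of class $c$ has weight $\mu_j=e^{-\eta c}$ and channel entries
\[
h_j(m)=g_{jm}\,e^{\alpha_c(m)/2},\qquad m=1,\dots,M',
\]
where the $g_{jm}$ are independent and uniform on the complex unit disk. The total number $K$ of UEs satisfies $\ln K=O(C)$, and $\sum_j\mu_j=O(C)$. The power limit is $P=K$.

\begin{lemma}\label{lem:capacity}
With probability tending to one, the capacity region contains a vector $r$ with
\[
\sum_jr_j=O(C^5e^{\eta C}),\qquad\sum_j\mu_jr_j\ge A\eta C\ln B-O(C^2).
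\]
\end{lemma}

\begin{proof}
Take $P_j=1$, number the UEs by increasing class, and put $r_j=f([j])-f([j-1])$. Submodularity gives \eqref{eq:mac}. Let $f_c$ be the value of $f$ on the first $c$ classes, and let $F_c=\sum_m\alpha_c(m)$. Comparison with an integral gives $\ln B\le\sum_m\kappa_c(m)\le1+\ln B$. By Hadamard's inequality, $f_C\le F_C+M'\ln(1+K)=O(C^5e^{\eta C})$.

For each class $c$, consider the square matrix of its $g_{jm}$ with $m\le n_c$. A ratio of consecutive leading principal minors is a diagonal entry plus a function of other entries. Its squared modulus is below $K^{-3}$ with probability at most $K^{-3}$. There are $K$ such ratios in all. By Cauchy--Binet, with probability at least $1-K^{-2}$, we therefore have $f_c\ge F_c-3n_c\ln K$ for all $c$. Summation by parts gives
\[
\sum_j\mu_jr_j\ge\sum_ce^{-\eta c}(F_c-F_{c-1})-3\ln K\sum_ce^{-\eta c}n_c\ge A\eta C\ln B-O(C^2).\qedhere
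\]
\end{proof}

For $v\in\CC^{M'}$, define $\|v\|_{(c)}=\max_m|v_m|e^{\alpha_c(m)/2}$. Then $|h_j^*v|\le M'\|v\|_{(c)}$ for $j$ of class $c$. Put $\epsilon=e^{-C^2}$. For $v\ne0$, let $m_c(v)$ be the largest $m$ with $|v_m|e^{\alpha_c(m)/2}\ge\epsilon\|v\|_{(c)}$. The next lemma says that a beam which nulls many UEs must rely on an antenna of high index, where the channels are weak.

\begin{lemma}\label{lem:generic}
With probability tending to one, for every $c$ and every $v\ne0$, fewer than $(1+\eta)m_c(v)$ UEs of classes at least $c$ satisfy $h_j^*v=0$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{-\alpha_C(1)/2}/\sqrt{M'}$. Covering dyadic annuli gives a set $Z\subset\CC$ such that every $z$ with $|z|\le1$ is within $\epsilon\max\{|z|,\zeta\}$ of $Z$. Its size is $O(\epsilon^{-2}(1+\ln(1/\zeta)))=e^{O(C)}\epsilon^{-2}$.

Let $v$ be a Euclidean unit vector and $m=m_c(v)$. Form $v'$ by rounding the first $m$ coordinates to $Z$ and setting the others to zero. We claim that
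\[
\|v-v'\|_{(c')}\le\epsilon\|v\|_{(c')}\quad\text{for all }c'\ge c.
\]
For the rounded coordinates, this follows from $\|v\|_{(c')}\ge1/\sqrt{M'}$. For a coordinate $i>m$, let $i_0\le m$ attain $\|v\|_{(c)}$. Then $|v_i|e^{\alpha_c(i)/2}<\epsilon|v_{i_0}|e^{\alpha_c(i_0)/2}$. This remains true with $c'$ in place of $c$, because $\alpha_{c'}-\alpha_c$ is nonincreasing. The claim follows.

Thus $v'\ne0$, and $h_j^*v=0$ for a UE of class $c'\ge c$ implies $|h_j^*v'|\le2M'\epsilon\|v'\|_{(c')}$. For fixed $v'$, these events are independent across UEs. Each has probability at most $4M'^2\epsilon^2$, as one sees by conditioning on all entries except the one at a coordinate attaining $\|v'\|_{(c')}$. A union bound over $c$, $m$, $v'$, and the nulled UEs bounds the failure probability by
\[
C\sum_{m\ge1}\bigl(e^{O(C)}\epsilon^{-2}\bigr)^m\bigl(4KM'^2\epsilon^2\bigr)^{\lceil(1+\eta)m\rceil}
\le C\sum_{m\ge1}\bigl(e^{O(C)-2\eta C^2}\bigr)^m\longrightarrow0.\qedhere
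\]
\end{proof}

Fix channels satisfying both lemmas, and put
\[
D=\frac2\beta+\frac{\eta(1+\eta)}{(1-\eta)(1-e^{-\eta})}\Bigl(\frac{\ln(3B)}{(1+\sqrt\beta)^2}+2\Bigr).
\]

\begin{lemma}\label{lem:linear}
Every linear allocation with average power at most $K$ has weighted sum rate at most $AD+O(C^4)$.
\end{lemma}

\begin{proof}
(Reduction to zero-forcing) Consider an RB of power $p$, and let $S=\{j:\gamma_j\ge4K\}$. Let $U$ have columns $u_j$, $j\in S$, and put $Y=(h_j^*u_k)_{j,k\in S}$. By Cauchy--Schwarz, $\sum_{k\ne j}|Y_{jk}|\le|Y_{jj}|/2$. A Neumann series shows that $Y$ is invertible, and that column $j$ of $Y^{-1}$ has entries of modulus at most $2/|Y_{jj}|$.

Column $j$ of $UY^{-1}$ thus has squared norm at most $4Kp/|Y_{jj}|^2$. It has inner product $1$ with $h_j$ and $0$ with the other channels of $S$. Hence $\gamma_j\le|Y_{jj}|^2\le4Kp\,\delta_j(S)$, where $\delta_j$ is formed with $a_j=h_j$. The weighted rate on this RB is therefore at most
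\[
\ln\bigl(1+4K(1+p)\bigr)\sum_j\mu_j+\sum_{j\in S}\mu_j\ln^+\delta_j(S).
\]
By Jensen's inequality, the first term has mean $O(C^2)$. We bound the second term for every $S$.

(Rate of one UE) Let $N_\ell$ count the UEs of $S$ in classes at least $\ell$, and put $N'_\ell=(N_\ell-1)/(1+\eta)$. Let $j\in S$ have class $c$ and unit zero-forcing beam $v$. For each $\ell\le c$, Lemma~\ref{lem:generic} gives $m_\ell(v)\ge N'_\ell$. Evaluating at coordinate $m_\ell(v)$ yields
\[
\|v\|_{(\ell)}^2\le\epsilon^{-2}\|v\|_{(\ell-1)}^2\exp\bigl(A\eta e^{\eta\ell}\kappa_\ell(N'_\ell)\bigr).
\]
Since $\|v\|_{(0)}\le1$ and $\delta_j(S)\le M'^2\|v\|_{(c)}^2$, we get
$\ln^+\delta_j(S)\le A\eta\sum_{\ell\le c}e^{\eta\ell}\kappa_\ell(N'_\ell)+O(C^3)$.
Let $T_\ell$ be $e^{\eta\ell}$ times the total weight of the UEs counted by $N_\ell$. Then $T_\ell\le N_\ell$, and
\begin{equation}\label{eq:chain}
\sum_{j\in S}\mu_j\ln^+\delta_j(S)\le A\,\eta\sum_\ell T_\ell\kappa_\ell(N'_\ell)+O(C^4).
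\end{equation}

(Summing over classes) It remains to prove $\eta\sum_\ell T_\ell\kappa_\ell(N'_\ell)\le D$. The ratios $y_\ell=N_\ell/n_\ell$ satisfy $y_{\ell+1}\le e^{-\beta\eta}y_\ell$. If $y_\ell>3$, then $\kappa_\ell(N'_\ell)=0$. Since $T_\ell\kappa_\ell(N'_\ell)\le By_\ell$, the indices with $y_\ell\le1/B$ contribute at most $\eta/(1-e^{-\beta\eta})\le2/\beta$.

The remaining indices, if any, form an interval $[\ell_1,\ell_2]$. On it $N_\ell\ge1/\eta$, so
\begin{equation}\label{eq:theta}
T_\ell\kappa_\ell(N'_\ell)\le\frac{1+\eta}{1-\eta}\,\theta_\ell,\qquad\theta_\ell:=T_\ell/N_\ell\in(0,1].
\end{equation}
For $\ell_1\le\ell<\ell_2$, put $\xi_\ell=\ln(N_\ell/N_{\ell+1})\ge0$ and $\theta'_\ell=e^{-\eta}\theta_{\ell+1}$. The range of $y_\ell$ gives $\sum_\ell(\xi_\ell+\beta\eta)\le\ln(3B)$. The identity $T_\ell=N_\ell-N_{\ell+1}+e^{-\eta}T_{\ell+1}$ gives $1-\theta_\ell=e^{-\xi_\ell}(1-\theta'_\ell)$.

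Let $t=\sqrt\beta/(1+\sqrt\beta)$ and $\Psi(\theta)=\int_0^\theta(1-t^2/z)^+dz$, which takes values in $[0,1]$. For $0<z<1$,
\[
1-\frac{t^2}z\le\Psi'(z)\le\frac{(1-t)^2}{1-z},
\]
where the second inequality uses $z+t^2/z\ge2t$. Integrating these bounds,
\[
\Psi(\theta_{\ell+1})-\Psi(\theta'_\ell)\ge(1-e^{-\eta})\theta_{\ell+1}-t^2\eta,\qquad
\Psi(\theta_\ell)-\Psi(\theta'_\ell)\le(1-t)^2\xi_\ell.
\]
As $t^2=\beta(1-t)^2$ and $1-t=1/(1+\sqrt\beta)$, they combine to
\[
(1-e^{-\eta})\theta_{\ell+1}\le\frac{\xi_\ell+\beta\eta}{(1+\sqrt\beta)^2}+\Psi(\theta_{\ell+1})-\Psi(\theta_\ell).
\]
Summing and including $\theta_{\ell_1}\le1$, we obtain
$(1-e^{-\eta})\sum_{\ell=\ell_1}^{\ell_2}\theta_\ell\le\ln(3B)/(1+\sqrt\beta)^2+2$.
Together with \eqref{eq:chain} and \eqref{eq:theta}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, fix $\beta\in(0,1]$ and suppose $M\ge R^\beta$. Take $C=\lfloor(\ln R-6\ln\ln R)/\eta\rfloor$. For large $R$, we have $M'\le M$, and the vector $r$ of Lemma~\ref{lem:capacity} has sum at most $R$. If a linear allocation delivers $r/G$, Lemmas~\ref{lem:capacity} and~\ref{lem:linear} give
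\[
G\ge\frac{A\eta C\ln B-O(C^2)}{AD+O(C^4)}=\Bigl(\frac{\ln B}D-o(1)\Bigr)\ln R.
\]
Choosing $\eta$ small and $B$ large brings $(\ln B)/D$ arbitrarily close to $(1+\sqrt\beta)^2$.

For $\beta=0$, use one antenna and Theorem~\ref{thm:exact}. Linear allocations are then no better than OMA. Indeed, a UE given power $q$ out of $p$ has rate $\ln\frac{p+w_j}{p-q+w_j}$, which by convexity in $q$ is at most $\frac qp\ln(1+p/w_j)$.

Finally, round $\ln\min\{M,R\}/\ln R$ down to a fine finite grid of values $\beta$ in $[0,1]$. This gives uniformity in $M$.
\end{proof}

\section{Multi-cell Gain}\label{sec:network}

Keeping the total power of a cell does not keep the interference it causes, because the new beams may point toward other cells' UEs. We remove this difficulty by dualizing the covariance constraint, as is done for capacity computation in \cite{zhang}.

\begin{theorem}\label{thm:network}
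Consider any load-coupled network in which unrestricted access delivers demands $d$, with loads $\rho_i$, covariances $Q_i$, and spectral efficiency at most $R$ in every cell. For every $G>G_M(R)$, orthogonal access delivers $d/G$ with no larger loads and with covariances $Q'_i\preceq Q_i$.

For $M=1$, the same holds for $L$-NOMA, with $\Gamma_L(R)$ under fixed power and $\hat\Gamma_L(R)$ under adaptive power. None of these thresholds can be lowered.
\end{theorem}

\begin{proof}
Freeze all interference at its original value. Consider one cell, with covariance $Q$ and rates $r$. By working in the range of $Q$, we may assume $Q\succ0$. Choose $G'$ with $G_M(R)<G'<G$. Let $\mathcal Q$ be the set of matrices that dominate the covariance of some orthogonal allocation delivering $r/G'$. By time sharing, $\mathcal Q$ is convex.

For $N\succ0$, replace the transmitted signal $x$ by $N^{1/2}x$ and each $h_j$ by $N^{-1/2}h_j$. Received signals are unchanged, and the power becomes $\tr(NQ)$. The definition of $G_M$ therefore supplies $Q'\in\mathcal Q$ with $\tr(NQ')\le\tr(NQ)$.

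Suppose $Q$ were outside the closure of $\mathcal Q$. Separation would give $N$ with $\tr(NQ)<\inf_{Q'\in\mathcal Q}\tr(NQ')$. As $\mathcal Q$ is closed upward, $N\succeq0$. The strict inequality survives adding a small multiple of $I$ to $N$, which is a contradiction.

Thus some orthogonal allocation delivering $r/G'$ has covariance at most $(G/G')Q$. Multiply its powers by $G'/G$. Its covariance is now at most $Q$, and by concavity of the logarithm it delivers $r/G$. For $L$-NOMA with $M=1$, the corresponding replacement is immediate from the definition of the gain.

Make these replacements in all cells at once. By \eqref{eq:interference}, no interference term increases, so all reduced demands are met. A single cell is itself a network, which shows that the thresholds are best possible.
\end{proof}

We note three consequences. First, for any increasing cost $F(\rho)$, as considered in \cite{you}, orthogonal access serves $d/G$ at no greater cost than the given solution serves $d$. Per-antenna limits on average power are preserved as well.

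Second, if only feasibility matters, a cell may count idle RBs as occupied up to the limit $\bar\rho$, scaling $Q_i$ down accordingly. Then $R$ can be taken as the total demand of the busiest cell divided by $\bar\rho$. No channel parameter enters the bound.

Third, the orthogonal solution does not rely on interference averaging. If the cells place their portions on the RBs independently at random, then \eqref{eq:interference} is the mean of the actual interference. Since rate is convex in interference, the actual mean rates are at least those of the model.

\section{Performance Evaluation}

Table~\ref{tab:gain} evaluates the single-antenna results. If $c$ solves \eqref{eq:param} with $s=R$, the substitution in the proof of Theorem~\ref{thm:exact} gives
\[
\Gamma_1(R)=\frac12+\frac1c-\frac{1-e^{-c}}{c^2}+\int_0^c\Bigl(\coth\frac t2-\frac2t\Bigr)\frac{dt}t.
\]
The values of $\hat\Gamma_1$ come from solving \eqref{eq:adaptive} numerically. The last two rows are the upper bounds of Theorem~\ref{thm:groups}, rounded up.

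\begin{table}[h]
\centering
\caption{Largest gain of unrestricted access in single-antenna networks.}
\label{tab:gain}
\begin{tabular}{lccc}
\toprule
Compared with & $R=1$ & $R=2$ & $R=4$\\
 & (1.4 bit/s/Hz) & (2.9 bit/s/Hz) & (5.8 bit/s/Hz)\\
\midrule
OMA, fixed power & $1.27$ & $1.44$ & $1.70$\\
OMA, adaptive power & $1.14$ & $1.26$ & $1.46$\\
Pairs, adaptive power & $\le1.08$ & $\le1.15$ & $\le1.29$\\
Triples, adaptive power & $\le1.03$ & $\le1.06$ & $\le1.11$\\
\bottomrule
\end{tabular}
\end{table}

By Theorem~\ref{thm:network}, these limits apply to every topology. They show that the choice of OMA baseline matters, and that groups of more than three UEs add little at these efficiencies. The multi-antenna result is sharp only to leading order. Its lower bound uses specially structured channels, and we do not claim that Theorem~\ref{thm:upper} is numerically tight for small $R$.

\section{Conclusions}

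We have determined how much non-orthogonal access can gain in load-coupled networks. The gain grows only logarithmically with spectral efficiency, regardless of the topology and the number of users. For one antenna it is given by exact formulas, and the loss from a limited group size decays quadratically. Additional antennas raise the leading constant from one to at most four, and every value in between is attained. The exact gain at finite $R$ for $M\ge2$ remains open.

\end{document}
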